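\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Newton's gravitational coupling constant\\ from interacting atoms of space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klinkhamer's expression for Newton's constant $G$ in terms of a quantum of area $l^2$ is extended from independent to interacting ``atoms of two-dimensional space.'' The atoms are triangles with arbitrary reflection-positive nearest-neighbor constraints. Their entropy is required to obey the Bekenstein--Hawking law to leading order, whatever the pattern in which they are assembled. This requirement is shown to force a fusion rule upon the atoms, and all possible values of $G$ are determined. They are $G=c^3l^2/(2\hbar\ln D)$, where $D$ is a positive integer times the sum of the squared dimensions of a fusion rule. The allowed $D$ form a discrete set, which begins with $2$, $3$, $(5+\sqrt5)/2$, $4$, $5$, $6$, $4+2\sqrt2$. Independent atoms give only the perfect squares.

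\medskip\noindent
\emph{Keywords:} Fundamental constants; black-hole entropy; lattice models.
\end{abstract}

\section{Introduction}\label{sec:intro}

If nature has a fundamental quantum of area $l^2$, then Newton's constant must be a pure number times $c^3l^2/\hbar$, and one may hope to obtain this number by counting horizon states. Such calculations were carried out by Klinkhamer~\cite{K2010} and Sahlmann~\cite{Sahlmann}, with Verlinde's entropic gravity~\cite{Verlinde2010} as motivation. In Ref.~\cite{K2011}, a horizon of area $A$ consists of $N=A/l^2$ independent ``atoms of space'' with $d$ states each. Comparison of the $d^N$ configurations with the Bekenstein--Hawking entropy~\cite{BH} gives
\begin{equation}\label{eq:old}
G=\frac{c^3\,l^2}{4\,\hbar\,\ln d}\,,\qquad d\in\{2,3,4,\ldots\}\,.
\end{equation}
The same counting underlies the Bekenstein--Mukhanov area spectrum~\cite{BM}, which remains the reference case in recent work~\cite{NetoThibes}.

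Independence is a strong assumption for atoms that have to fit together into a surface. Without it, there is no evident reason for $G\hbar/(c^3l^2)$ to be quantized at all. On a fixed square lattice, in fact, local constraints can produce as entropy per site any nonnegative number that is computable from above~\cite{HM}.

Two ideas help at this point. The first is that the black-hole entropy depends on the area alone, so that it should be insensitive to the arrangement of the atoms. Lattice models that are \emph{exactly} invariant under local changes of the triangulation are known to come from associative algebras~\cite{TFT}, but the Bekenstein--Hawking law concerns only the leading term for a large sphere. The second idea is reflection positivity~\cite{FILS}, the Euclidean form of unitarity. It will be used to turn the leading-order statement into exact local identities.

On this basis, the possible values of $G$ are determined here for all reflection-positive nearest-neighbor constraints between triangular atoms. The number of internal states is arbitrary, and no algebraic structure is assumed. Quantization of $G$ survives, but the list \eqref{eq:old} is incomplete and its upper bound on $G$ is raised by a factor of two. Fusion rules have entered black-hole state counting before, as an input from Chern--Simons theory~\cite{KM}. In the present calculation, they are a consequence of the area law.

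\section{Interacting atoms and the area law}\label{sec:model}

Let an atom be an oriented triangle of area $l^2$. Each side carries a label from a finite set $X$, which has an involution $i\mapsto\bar\imath$ called conjugation. An atom with labels $i,j,k$, read counterclockwise, has $n_{ijk}\in\{0,1,2,\ldots\}$ internal states, where
\begin{subequations}\label{eq:n}
\begin{align}
n_{ijk}&=n_{jki}\,,\label{eq:cyclic}\\
n_{ijk}&=n_{\bar k\bar\jmath\bar\imath}\,.\label{eq:mirror}
\end{align}
\end{subequations}
Oriented surfaces are made by gluing atoms side to side, with multiple edges between two vertices allowed. The interaction is the constraint that glued sides carry conjugate labels. Boundary sides are free. A surface $\Sigma$ of $N=|\Sigma|$ atoms then has
\begin{equation}\label{eq:W}
W(\Sigma)=\sum_{\text{allowed labelings}}\;\prod_{\text{atoms}}n_{ijk}
\end{equation}
states. The model of Ref.~\cite{K2011} has a single label and $n_{111}=d$.

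This form covers every parity-invariant, reflection-positive rule that allows or forbids pairs of neighboring states. To see this, let $J(s,s')\in\{0,1\}$ specify whether an atom in state $s$ may adjoin, along a given side, the mirror image of an atom in state $s'$. Reflection positivity makes $J$ positive semidefinite. Hence, $J$ is the Gram matrix of vectors of length $0$ or $1$, any two of which are equal or orthogonal. States with a zero vector cannot occur on a closed surface and are discarded. The distinct unit vectors are the labels, and parity supplies both the conjugation and \eqref{eq:mirror}. Examples include hard-core gases and colorings of the vertices, dimers on the dual graph, flat connections of a finite group, and spin networks with a maximal spin.

The area law will be needed only for a restricted class of horizons. Define a \emph{tile} $Q$ as a disk of atoms with four marked boundary vertices, its corners. At most eight atoms may meet at an interior vertex, at most four at a boundary vertex, and at most two at a corner. Repeated reflection of $Q$ in its four boundary arcs gives an $m\times m$ array $Q_m$. Gluing $Q_m$ to its mirror image gives a sphere $\Sigma_m(Q)$ of $2m^2|Q|$ atoms. These spheres have at most eight atoms at any vertex and, for fixed $Q$, a diameter of order $\sqrt A$.

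The physical assumption is that all of them have the entropy $S/k_B=c^3A/(4\hbar G)$ to leading order, with one and the same finite $G$. That is, there is a number $d>1$ such that
\begin{equation}\label{eq:arealaw}
\lim_{m\to\infty}\frac{\ln W\big(\Sigma_m(Q)\big)}{|\Sigma_m(Q)|}
=\ln d\equiv\frac{c^3\,l^2}{4\,\hbar\,G}
\qquad\text{for every tile }Q\,.
\end{equation}
The number $d$ is not assumed to be an integer. Everything in Secs.~\ref{sec:calc} and \ref{sec:values} also holds if \eqref{eq:arealaw} is imposed on the open screens $Q_m$ instead of the spheres.

\section{Combinatorial calculation}\label{sec:calc}

The calculation has five steps. The first four extract a fusion rule from \eqref{eq:arealaw}, and the fifth establishes the converse.

An elementary fact will be used twice. Suppose that a subspace $U$ of a real coordinate space contains, together with each vector $x$, the vector $|x|$ of absolute values. Then $U$ has a unique orthonormal basis of nonnegative vectors, to be called its \emph{positive basis}. These vectors have disjoint supports.\footnote{The space $U$ is closed under componentwise minima. Take a nonzero $b\geq0$ in $U$ with minimal support. For $x\geq0$ in $U$ and large $t$, the vector $\min(x,tb)$ is the restriction of $x$ to this support. It is proportional to $b$, since otherwise subtraction of a suitable multiple of $b$ would leave a nonzero nonnegative vector of smaller support. Split off $b$ and repeat. The basis is unique because it spans the extreme rays of the cone of nonnegative vectors in $U$.}

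\subsection{Bounds for a single tile}

Let $Z_Q(w)$ be the number of states of a disk $Q$ with a given word $w$ of boundary labels. By \eqref{eq:mirror}, the mirror image of $Q$ with conjugated boundary labels has equally many states.

The sphere $\Sigma_m(Q)$ is a chessboard of copies of $Q$ and of its mirror image. Giving the word $w$ to the former and the conjugated labels to the latter satisfies all constraints between tiles. Dropping these constraints, on the other hand, can only increase the count. As in the usual chessboard argument~\cite{FILS}, it follows that
\[
Z_Q(w)^{2m^2}\leq W\big(\Sigma_m(Q)\big)\leq W(Q)^{2m^2}\,.
\]
The same holds for $Q_m$ with exponent $m^2$. Thus, \eqref{eq:arealaw} implies
\begin{equation}\label{eq:tile}
\max_w Z_Q(w)\;\leq\; d^{|Q|}\;\leq\; W(Q)
\qquad\text{for every tile }Q\,.
\end{equation}

\subsection{Transfer matrices of rings}

Consider disks and annuli of atoms with at most eight atoms at an interior vertex and at most four at a boundary vertex. Each boundary circle is to have at least eight sides, one of which is marked as the first. Call these disks \emph{caps} and these annuli \emph{rings}. Attaching a ring to a cap or a ring gives again a cap or a ring. A \emph{collar} is a ring whose outer boundary has four vertices with at most two atoms each. A cap with a collar attached is a tile.

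Three rings will be needed explicitly. The \emph{band} is the closed strip of $2L$ atoms, with $L$ sides on each boundary and three atoms at each vertex. One more atom can be glued to one outer side of the band, which lengthens the outer boundary by one. For $L\geq9$, it can instead be glued to two consecutive outer sides, which shortens that boundary by one.

It follows that any two lengths are connected by a ring. Caps exist for all $L\geq8$, starting from eight atoms around a vertex. So do collars: glue single atoms to four pairwise nonadjacent outer sides of a band.

For a ring $R$, let $d^{|R|}M_R(w',w)$ be the number of states with outer word $w'$ whose inner labels match a cap with boundary word $w$. The matrices $M_R$ are nonnegative and multiply under gluing. By \eqref{eq:mirror}, the mirror image $\bar R$, with inner and outer boundaries exchanged, has
\begin{equation}
M_{\bar R}=M_R^{\,T}\,.
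\end{equation}

Let $\mathcal W_L$ be the set of words $w$ of length $L$ for which there are a cap $K$, a collar $C$, and a word $w''$ with $Z_K(w)>0$ and $M_C(w'',w)>0$. If $w\in\mathcal W_L$ and $M_R(w',w)>0$, then $w'\in\mathcal W_{L'}$. Indeed, $K$ followed by $R$ is a suitable cap for $w'$, and $\bar R$ followed by $C$ is a suitable collar. All $M_R$ can therefore be restricted to the spaces $\mathbb R^{\mathcal W_L}$. On these spaces, the Euclidean operator norm is
\begin{equation}\label{eq:norm}
\|M_R\|=1\qquad\text{for every ring }R\,.
\end{equation}

To prove this, take $w$, $K$, and $C$ as above. Form a tile by inserting $r$ copies of the pair $R,\bar R$ between $K$ and $C$. The first inequality in \eqref{eq:tile} bounds the diagonal entry of $(M_R^TM_R)^r$ at $w$ independently of $r$. Summing over $w\in\mathcal W_L$ gives a bounded trace, so that $\|M_R\|\leq1$.

Next, form the same tiles with any fixed cap and collar. In each state of such a tile, the words between successive pieces belong to the sets $\mathcal W$. The second inequality in \eqref{eq:tile} then gives $1\leq\text{const}\times\|M_R\|^{2r}$ for all $r$, which completes the proof of \eqref{eq:norm}.

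\subsection{Invariant boundary vectors}

Families of matrices whose products all have the same growth rate have been studied in Ref.~\cite{PV}. Here, a direct argument is available.

By \eqref{eq:norm}, the vectors whose length is preserved by $M_R$ form a nonzero subspace $F(R)=\ker(1-M_R^TM_R)$. Choose a ring $R_0$ for which this subspace has the smallest dimension. If a ring $R$ is attached outside $R_0$, the subspace of the combined ring lies within $F(R_0)$, because both factors are contractions. By minimality, it equals $F(R_0)$. Hence, the space
\[
U_L\equiv\bigcap_{R\text{ of inner length }L}F(R)
\]
contains $M_{R_0}F(R_0)\neq\{0\}$ when $L$ is the outer length of $R_0$.

Every $M_R$ maps $U_L$ isometrically into $U_{L'}$, and $M_{\bar R}$ does the same in the opposite direction. All $U_L$ are therefore nonzero, and these maps are onto. For $v\in U_L$, one has
\[
\|v\|=\|M_Rv\|\leq\big\|M_R|v|\big\|\leq\|v\|\,,
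\]
so that $|v|\in U_L$. Thus, $U_L$ has a positive basis. The nonnegative isometry $M_R$ must carry it to the positive basis of $U_{L'}$. The sum $v_L$ of the basis vectors then satisfies $M_Rv_L=v_{L'}$ for \emph{every} ring.

Let $H=\mathbb R^X$ have the orthonormal basis $e_i$, and regard $v_L$ as a vector in $H^{\otimes L}$. Gluing an atom to one boundary side acts on the corresponding factor by
\begin{equation}\label{eq:Delta}
\Delta\,e_k=d^{-1}\sum_{i,j}n_{ij\bar k}\;e_i\otimes e_j\,.
\end{equation}
Gluing an atom to two consecutive sides acts by $\Delta^T$, since $n_{k\bar\jmath\bar\imath}=n_{ij\bar k}$. The band leaves $v_L$ fixed. The other two explicit rings then give
\begin{equation}\label{eq:local}
\Delta_p\,v_L=v_{L+1}\,,\qquad \Delta_p^T\,v_{L+1}=v_L\,,
\qquad L\geq8\,,\quad 1\leq p\leq L\,,
\end{equation}
where $p$ is the position at which the atom is added. These are exact identities for the addition of a single atom.

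\subsection{The fusion rule}

Let $\mathcal P$ be the set of all products of maps $\Delta_p$ and $\Delta_p^T$ that start and end in $H$, passing through spaces $H^{\otimes r}$ with $r\geq1$. This set is closed under transposition. Define $U\subset H$ as the span of the nonnegative vectors that are fixed by all $P\in\mathcal P$. From \eqref{eq:local}, one has $(P\otimes1)\,v_8=v_8$. Fixing the last seven labels of $v_8$ shows that $U\neq\{0\}$. The space $U$ has three further properties.

First, $U$ has a positive basis. For $x\in U$, there is a $y\in U$ with $|x|\leq y$. Then $|x|\leq P|x|\leq y$, while $\langle y,P|x|\rangle=\langle P^Ty,|x|\rangle=\langle y,|x|\rangle$. This forces $P|x|=|x|$.

Second, $U$ is invariant under the linear conjugation $\bar e_i=e_{\bar\imath}$. By \eqref{eq:n}, reversing a word and conjugating its labels commutes with $\Delta$ and $\Delta^T$. This operation therefore maps $\mathcal P$ to itself. In particular, conjugation permutes the positive basis of $U$.

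Third, any two products $M,M':H\to H^{\otimes r}$ of the maps $\Delta_p$ and $\Delta_p^T$ are isometric on $U$ and agree there. Indeed, $M^TM$, $M'^TM'$, and $M^TM'$ belong to $\mathcal P$, so that $\|Mx-M'x\|^2=0$ for $x\in U$. In particular, $(P\otimes1)\Delta x=\Delta x=(1\otimes P)\Delta x$. For $x\geq0$, this places the rows and columns of the nonnegative array $\Delta x$ in $U$. Consequently,
\begin{equation}\label{eq:coassoc}
\Delta U\subset U\otimes U\,,\qquad
(\Delta\otimes1)\,\Delta=(1\otimes\Delta)\,\Delta\quad\text{on }U\,.
\end{equation}

Now introduce the product $xy\equiv d\,\Delta^T(x\otimes y)$ on $H$, that is, $e_ie_j=\sum_kn_{ij\bar k}\,e_k$. The symmetries \eqref{eq:n} give
\begin{equation}\label{eq:frob}
\langle xy,z\rangle=\langle y,\bar x z\rangle=\langle x,z\bar y\rangle\,.
\end{equation}
For $x,z\in U$ and $y\perp U$, the first expression equals $d\,\langle x\otimes y,\Delta z\rangle=0$. Hence, $U$ is closed under the product. By \eqref{eq:coassoc}, the product is associative on $U$.

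Denote the positive basis of $U$ by $b_g$. The vectors $\Delta b_g$ are nonnegative and orthonormal, so that they have disjoint supports. A given $b_h\otimes b_k$ thus occurs in at most one of them. In other words, the product of two basis vectors is either zero or a positive multiple of a basis vector.

Since $\Delta\neq0$ on $U$, left multiplication by some $b_g$ is a nonzero operator $T$ on $U$. By associativity and \eqref{eq:frob}, left multiplication by $\bar b_gb_g$ is $T^TT\neq0$. Let $u$ be the basis vector of which $\bar b_gb_g$ is a positive multiple. Left multiplication by $u$ is then a nonzero positive semidefinite matrix with at most one nonzero entry per column. Such a matrix is diagonal:
\[
u\,b_h=\gamma_h\,b_h\,,\qquad\text{and, in particular,}\qquad u\,u=\gamma\,u\,.
\]
Associativity gives $\gamma_h^2=\gamma\,\gamma_h$. Therefore, $\gamma>0$ and each $\gamma_h$ is $0$ or $\gamma$. Let $\kappa\geq1$ be the number of nonzero $\gamma_h$. Note also that $\bar u=u$, because $u\bar u$ is proportional to $\bar u$ and $\langle u,u\bar u\rangle=\langle uu,u\rangle>0$.

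From $\langle b_hb_k,u\rangle=\langle b_h,u\bar b_k\rangle$, one finds
\begin{equation}\label{eq:Du}
d\;\Delta u=\sum_h\gamma_h\;b_h\otimes\bar b_h\,.
\end{equation}
The squared norm of this equation is $d^2=\kappa\gamma^2$. Let $Y\subset X$ be the support of $u$, which is closed under conjugation. For $i,j\in Y$, the $(i,j)$ component of \eqref{eq:Du} reads
\begin{equation}\label{eq:u}
\sum_{k\in Y}n_{ij\bar k}\,u_k=\gamma\,u_iu_j\,.
\end{equation}
In terms of $\delta_i\equiv\gamma u_i$, the outcome is
\begin{subequations}\label{eq:fusion}
\begin{align}
\delta_i\,\delta_j&=\sum_{k\in Y}n_{ij\bar k}\;\delta_k\,,\qquad
\delta_i=\delta_{\bar\imath}>0\,,\qquad i,j\in Y\,,\label{eq:rule}\\
d^2&=\kappa\sum_{i\in Y}\delta_i^{\,2}\,,\qquad \kappa\in\{1,2,3,\ldots\}\,.\label{eq:d2}
\end{align}
\end{subequations}

A finite nonempty set $Y$ with nonnegative integers obeying \eqref{eq:n} and a solution of \eqref{eq:rule} will be called a \emph{fusion rule} with dimensions $\delta_i$. The product of labels need not be associative or have a unit. For an ordinary fusion ring, $\sum_i\delta_i^2$ is the Frobenius--Perron dimension~\cite{ENO}.

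\subsection{The converse and the formula for $G$}

Start now from an arbitrary fusion rule and a positive integer $\kappa$. Set $\gamma^2=\sum_i\delta_i^2$ and $u_i=\delta_i/\gamma$, so that \eqref{eq:u} holds and $\sum_iu_i^2=1$.

Consider the model with label set $Y$ on a disk $Q$ of $N$ atoms and $L$ boundary sides, and give each free side with label $i$ the weight $u_i$. By \eqref{eq:u}, summing over the label of a free side replaces its atom by a factor $\gamma$ and weights $u$ on the two other sides. Each of these weights passes to the side of a neighboring atom, which becomes free, or is summed against another weight to give $1$. Every remaining piece still has a free side. All atoms can thus be removed in turn, with the result
\[
\sum_wZ_Q(w)\prod_{p=1}^Lu_{w_p}=\gamma^N\,.
\]

Next, give every vertex one of $\kappa$ colors, without restriction. This fits into \eqref{eq:n} if the label of a side also records the ordered pair of colors at its ends. The disk has $1+(N+L)/2$ vertices. With $d^2=\kappa\gamma^2$, the enlarged model therefore satisfies
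\begin{equation}\label{eq:converse}
d^N\;\leq\;W(Q)\;\leq\;d^N\,\kappa^{1+L/2}\,\big(\min\nolimits_iu_i\big)^{-L}
\end{equation}
on every disk. The double of $Q$ has $\sum_wZ_Q(w)^2$ states, a number between $W(Q)^2/|X|^L$ and $W(Q)^2$. As $Q_m$ has $m^2|Q|$ atoms and $L=O(m)$, the area law \eqref{eq:arealaw} follows.

The main result can now be stated. \emph{A finite value of $G$ is obtained from some model \eqref{eq:n} obeying the area law \eqref{eq:arealaw} if and only if}
\begin{equation}\label{eq:G}
G=\frac{c^3\,l^2}{2\,\hbar\,\ln D}\,,\qquad
D=\kappa\sum_{i\in Y}\delta_i^{\,2}>1\,,
\end{equation}
\emph{where $\kappa$ is a positive integer and the $\delta_i$ are the dimensions of a fusion rule.} Formula \eqref{eq:old} is the case of one label and $\kappa=1$.

\section{Allowed values and the equipartition factor}\label{sec:values}

The numbers $D=d^2$ in \eqref{eq:G} form a discrete set. Choose $j$ in \eqref{eq:rule} with the smallest dimension. The right-hand side is then at least $\delta_j$, so that $\delta_i\geq1$ for all $i$. It follows that $\kappa$, $|Y|$, and the integers $n_{ijk}$ on $Y$ are all at most $D$. These integers determine $\delta_i$, which is the Perron--Frobenius eigenvalue of the matrix $(T_i)_{jk}=n_{ij\bar k}$. Hence, only finitely many $D$ lie below any given bound, however many states the atoms have. Each $D$ is an algebraic integer.

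\begin{table}[t]
\centering
\caption{All allowed values with $1<D<7$, the corresponding quantum of area in units of $l_P^2\equiv\hbar G/c^3$, and the equipartition factor \eqref{eq:I1}. Only the row $D=4$ is contained in \eqref{eq:old}.}
\label{tab:values}
\medskip
\renewcommand{\arraystretch}{1.15}
\setlength{\tabcolsep}{16pt}
\begin{tabular}{cccc}
\hline
$D$ & $d=\sqrt D$ & $l^2/l_P^2=2\ln D$ & $I_1$\\
\hline
$2$            & 1.414 & 1.386 & 0.980\\
$3$            & 1.732 & 2.197 & 1.269\\
$(5+\sqrt5)/2$ & 1.902 & 2.572 & 1.352\\
$4$            & 2.000 & 2.773 & 1.386\\
$5$            & 2.236 & 3.219 & 1.440\\
$6$            & 2.449 & 3.584 & 1.463\\
$4+2\sqrt2$    & 2.613 & 3.842 & 1.470\\
\hline
\end{tabular}
\end{table}

The lowest values are listed in Table~\ref{tab:values}. Each has a realization that obeys the area law on \emph{all} triangulated spheres. For an integer $D=\kappa$, vertex colors alone give $W=\kappa^{2+N/2}$.

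For the two irrational entries, take two self-conjugate labels with $n_{000}=n_{011}=1$, $n_{001}=0$, and $n_{111}=b$. The equations in \eqref{eq:rule}, apart from positivity, are solved by the two orthogonal vectors $(1,x_\pm)$, where $x_\pm$ are the roots of $x^2=1+bx$. The tensor $n$ is diagonal in the corresponding orthonormal basis, so that
\begin{equation}\label{eq:exact}
W=D_+^{N/2}+D_-^{N/2}\,,\qquad D_\pm=1+x_\pm^2\,.
\end{equation}
This is the familiar diagonalization of fusion rules~\cite{Verlinde1988}. It gives $D_\pm=(5\pm\sqrt5)/2$ for $b=1$ and $D_\pm=4\pm2\sqrt2$ for $b=2$. The first of these models has one bit per edge and forbids only the atoms with exactly one occupied side.

It remains to show that the table is complete. By \eqref{eq:n}, $T_i^T=T_{\bar\imath}$. The positive vector $\delta$ is thus an eigenvector of $T_i^TT_i$, and $\delta_i=\|T_i\|$. Kronecker's theorem states that a nonzero integer matrix of norm less than $2$ has norm $2\cos(\pi/r)$ for an integer $r\geq3$; see Sec.~1.1 of Ref.~\cite{GHJ}. The first four of these numbers are $1$, $\sqrt2$, $\varphi\equiv(1+\sqrt5)/2$, and $\sqrt3$. All later ones have degree at least three over $\mathbb Q$.

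Suppose, then, that $\gamma^2=\sum_i\delta_i^2$ is less than $7$ and not an integer. Some $\delta_i$ has a noninteger square, and so is irrational and at least $\varphi$. Let $s$ be the number of labels of dimension $1$.

Assume first that $s=0$, and let $x$ be the smallest dimension. If $x\geq2$, there is only one label and $\gamma^2$ is an integer. If $x<2$, the expansion \eqref{eq:rule} of $x^2$ has a single term, so that $x^2$ is also a dimension. Then $x^2+x^4<7$ forces $x=\sqrt2$ and leaves no room for a third label, which gives $\gamma^2=6$. Both outcomes contradict the supposition, and so $s\geq1$. Since $1+2+2+\varphi^2>7$, at most two labels have dimension greater than $1$.

Assume next that there are two, with dimensions $x\leq y$. From $x^2+y^2<6$, one has $x\in\{\sqrt2,\varphi\}$ and $y<2$. The rational span of $1,x,y$ is closed under multiplication and is thus a field of degree at most three. It contains the quadratic field $\mathbb Q(x)$ and must equal it, whence $y=x$. As $\gamma^2$ is not an integer, $x=y=\varphi$ and $s=1$. Let $e$ be the label of dimension $1$. The relation $\varphi^2=1+\varphi$ requires $n_{ije}=1$ for all $i,j\neq e$. But then \eqref{eq:rule} gives $\varphi=\delta_e\delta_i\geq2\varphi$, which is impossible.

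So there is exactly one label $i$ of dimension $x>1$, and $x$ is irrational. For each label $e$ of dimension $1$, the expansion of $\delta_e\delta_i=x$ gives $n_{eii}=1$. Therefore,
\[
x^2=s+bx\,,\qquad \gamma^2=2s+bx\,,
\]
with an integer $b\geq1$. The bound $\gamma^2<7$ leaves $(s,b)=(1,1)$, $(1,2)$, and $(2,1)$, of which the last has the rational root $x=2$. The first two are the examples above. For both, $\kappa\geq2$ would give $D>7$. This proves the completeness of Table~\ref{tab:values}.

The result has three physical consequences. First, the smallest possible quantum of area is
\begin{equation}
l^2\,\big|_{D=2}=2\ln2\;l_P^2\approx3.62\times10^{-70}\;\text{m}^2\,,
\end{equation}
which is half of the minimum in Ref.~\cite{K2011}. It is attained by one bit per vertex, there being asymptotically two atoms per vertex. The point of the calculation is that no constraint of the class considered can go lower.

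Second, the irrational entries of the table cannot be brought to the form \eqref{eq:old} by regrouping the atoms. In both cases, the algebraic conjugate $D_-$ of $D_+$ satisfies $0<D_-<D_+$, so that no positive integer power of $D_+$ is an integer. The area spacing is then not a rational multiple of any Bekenstein--Mukhanov value.

Third, consider the entropic-gravity interpretation of Ref.~\cite{K2011}. There, the screen has $N_{\rm dof}=d\,N$ degrees of freedom and energy $E=\frac12N_{\rm dof}\,I_1k_BT$. Consistency with the black-hole entropy requires
\begin{equation}\label{eq:I1}
I_1=(4\ln d)/d\,.
\end{equation}
Standard equipartition, $I_1=1$, needs $d\approx1.4296$ or $d\approx8.6132$~\cite{K2010}, and one might have hoped that interactions would produce such effective dimensions. For the present class, they cannot. The number $d>1$ is algebraic, so that $\ln d$ and $I_1$ are transcendental by the Hermite--Lindemann theorem~\cite{Baker}. The required modification is, however, only about $-2\,\%$ for the smallest quantum of area, compared with $+39\,\%$ for independent bits. The spacing $l^2=8\pi l_P^2$~\cite{8pi} is excluded in a similar way, as $d=e^{2\pi}$ is transcendental by Gelfond's theorem~\cite{Baker}.

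\section{Relaxed assumptions}\label{sec:relaxed}

Two examples show what happens if either of the main assumptions is dropped.

Suppose that the area law is imposed on the regular triangular lattice only. Give the vertices colors $1,2,3,3'$, and allow only atoms whose three colors are $\{1,2,3\}$ or $\{1,2,3'\}$. This model satisfies \eqref{eq:n}. One of the three sublattices carries a free bit, so that $d=2^{1/6}$, well below the bound $\sqrt2$.

Suppose, instead, that the area law is kept for all open screens $Q_m$, but that \eqref{eq:mirror} is given up. The following model shows that quantization is then lost. Each atom has a height in $\mathbb Z_9$. The label of a side records the heights on both of its sides, with a fictitious atom beyond each boundary side. Adjacent heights differ by $0$ or $\pm1$, and every real atom must have at least one descending side.

At most eight atoms surround a vertex, so that the height differences around it add up to zero as integers. The heights on a disk therefore lift to integers. Following descending sides shows that the height of an atom $a$ is $\min_f\,[h(f)+\text{dist}(a,f)]$, where $f$ runs over the fictitious atoms. Consecutive fictitious heights differ by a bounded amount. There are thus at most $e^{O(L)}$ height configurations, and the distance to the boundary provides at least one.

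Now fix integers $\nu\geq2$ and $B\geq4$. Each atom adds three tokens to those it receives, removes as many batches of $B$ tokens as possible, and passes on the remainder. An atom with three descending sides receives nothing and passes one token through each side. Any other atom uses the unique descending side that follows a nondescending side counterclockwise. The number of tokens crossing a side is less than $B$ and is included in its label. An atom that removes $r$ batches is given $\nu^r$ internal states.

The heights and the boundary labels determine all token numbers, and the total number of batches is $3N/B+O(L)$. The area law then holds for all open screens, with $d=\nu^{3/B}$. These values are dense in $(1,\infty)$.

\section{Conclusion}\label{sec:conclusion}

For triangular atoms of space with reflection-positive nearest-neighbor constraints, the possible values of Newton's constant are precisely those of \eqref{eq:G}. Their discreteness follows from the leading-order area law, and no independence of the atoms is needed. The integer of \eqref{eq:old} is replaced by an algebraic integer built from a fusion rule. The sharp upper bound is $G\leq c^3l^2/(2\hbar\ln2)$.

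The scope of this result is set by its assumptions. All atoms have the same area, and the gluing pattern is treated as the geometry of the horizon and is not summed over. Condition \eqref{eq:arealaw} extends the shape independence of the semiclassical entropy down to that pattern. Noncommuting constraints and long-range interactions are not covered. Finally, the choice among the allowed values of $D$ is left to the microscopic theory.

\end{document}
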